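\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\Xt}{X_{\mathrm{trop}}}
\newcommand{\Xm}{X^{\circ}_{\mathrm{trop}}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ori}{or}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[A short proof of tropical mirror symmetry]{A short proof of mirror symmetry for tropical hypersurfaces}
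\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matessi and Renaudineau proved that the tropical homology groups of two mirror Calabi--Yau hypersurfaces, with coefficients in any commutative ring, are canonically isomorphic after exchanging $p$ and $n-p$. We deduce their theorem from one four-term exact sequence of cosheaves, two of whose terms are acyclic. The triangulations need not be convex. We also give a direct proof of their criterion for a patchworked real Calabi--Yau hypersurface to be connected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tropical mirror symmetry}
Two Calabi--Yau varieties $X$ and $X^\circ$ of dimension $n$ that form a mirror pair are expected to satisfy $h^{p,q}(X)=h^{n-p,q}(X^\circ)$. Batyrev \cite{Ba} obtained such pairs from dual reflexive polytopes $\Delta$ and $\Delta^\circ$ of dimension $n+1$, and the identity for their stringy Hodge numbers is due to Batyrev and Borisov \cite{BB}. Central unimodular triangulations of the two polytopes also determine tropical hypersurfaces $\Xt$ and $\Xm$. For these, the role of the Hodge groups is played by the tropical homology groups of \cite{IKMZ}. Following \cite{BLR}, both the cell complexes and the groups make sense for non-convex triangulations too.

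Our purpose is to give a short proof of the main theorem of Matessi and Renaudineau.

\begin{thm}[{\cite[Theorem 1.1]{MR}}]\label{main:1}
Let $T$ and $T^\circ$ be central unimodular triangulations of $\Delta$ and $\Delta^\circ$, convex or not. For every commutative ring $A$ and all $p,q$ there is a canonical isomorphism
\[ H_q(\Xt;\F_p\otimes A)\cong H_q(\Xm;\F_{n-p}\otimes A). \]
\end{thm}

As in \cite{MR}, the only choice involved is an orientation of the lattice, and it affects at most the sign.

The cells of $\Xt$ are indexed by certain pairs of simplices $(\tau,\sigma)\in T^\circ\times T$. If both simplices are allowed to be empty, one obtains a poset $\cD$ which contains the cells of $\Xt$ and of $\Xm$ together. It carries cosheaves $\K_r$ whose definition is symmetric in the two polytopes. We exhibit an exact sequence
\[ 0\to\F_p\to\U_p\to\K_{p+1}\to\V_{p+1}\to0 \]
on $\cD$. The cosheaf $\U_p$ is acyclic because the faces of $\Delta$ are contractible, and $\V_{p+1}$ is acyclic because $T^\circ$ is a cone. Both sides of Theorem \ref{main:1} are therefore isomorphic to $H_{q+1}(\cD;\K_{p+1}\otimes A)$. The whole argument is in Section \ref{sec:mirror}, and it uses only the definitions recalled in Section \ref{sec:background}.

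\subsection{Patchworking and connectedness}
A distribution of signs on the vertices of $T$ can be encoded by a toric divisor $D$ on the mirror side, with coefficients in $\FF_2$. Let $\R X_D$ be the hypersurface that patchworking produces from these signs. We also reprove the second theorem of \cite{MR}.

\begin{thm}[{\cite[Theorem 1.2]{MR}}]\label{main:2}
Let $n\geq1$ and suppose that $H_n(\Xt;\F_k\otimes\FF_2)=0$ for $0<k<n$. Then $\R X_D$ is connected if the class
\[ [D_{|\Xm}]\in H_{n-1}(\Xm;\F_{n-1}\otimes\FF_2) \]
is non-zero, and it has exactly two components if this class is zero.
\end{thm}

\begin{rem}
The statement printed in \cite{MR} has ``zero'' where ``not zero'' is meant. The version above agrees with the abstract and the proof of that paper, and with the restatement in \cite{MR2}.
\end{rem}

Our proof describes the unions of components of $\R X_D$ as compatible families of subsets of affine spaces over $\FF_2$. It needs neither the patchworking spectral sequence nor Theorem \ref{main:1}.

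\subsection{Related works}
The proof of Theorem \ref{main:1} in \cite{MR} first refines the cell structures of both hypersurfaces. It then moves their homology to a sphere, with coefficients in quotient cosheaves $\mathcal M_p$. Finally it compares the two spheres by a contraction map which involves the choice of a vertex. Separate computations show that this map descends to the quotients, does not depend on the vertex, and is invertible. We need no refinement and no cosheaf on the sphere, and our mirror map is a single Hodge star, the same for all cells. Another possible route, outlined in \cite{MR}, combines the affine manifolds with singularities of Gross and Siebert \cite{GS} with the tropical contractions of Yamamoto \cite{Y}.

The symmetric object that we use has clear precedents. Letting orthogonal elements of two dual Gorenstein cones act on an exterior algebra, by contraction and by wedge product, is the idea of the double Koszul complex of Borisov and Mavlyutov \cite{BM,Bo}; see \cite{W} for a recent sheaf version. The closest work is that of Harder and Lee \cite{HL}. They define a tropical Jacobian sheaf of vector spaces on the poset of orthogonal pairs of cones of two Clarke dual fans, and they show that it is mirror symmetric. Our $\cD$ is an instance of their poset, $\K_r$ is an integral cosheaf analogue of their sheaf, and Lemma \ref{lem:star} is the analogue of their duality. They reach the hypersurface through degenerations of twisted de Rham cohomology and the Cayley trick, which gives equalities of Hodge numbers for quasi-projective fans. What we add is Theorem \ref{thm:comparison}, an elementary comparison with the tropical homology of the hypersurface, valid over $\Z$ and without convexity.

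The comparison of $\F_p$ with the cosheaf of the ambient toric variety comes from \cite{ARS}. The description of $\F_p$ as the kernel of a contraction, which we reprove within Proposition \ref{prop:exact}, appears in \cite{Ch} and, in dual form, in \cite{MR2}. In Sections \ref{sec:patch} and \ref{sec:conn}, the flat families are modelled on the description of real Lagrangians by monodromy orbits of $2$-torsion points \cite{Ar,AP}. The filtration by degree used there is that of Renaudineau and Shaw \cite{RS}, written in terms of polynomials.

\subsection{Outlook}
We do not compare our isomorphism with the particular map built in \cite{MR} from the cosheaves $\mathcal M_p$, since neither theorem requires it. It would be interesting to express the differentials of the patchworking spectral sequence directly in terms of $\K_r$.

\section{Combinatorial and tropical background}\label{sec:background}

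We recall the definitions of \cite{MR}, in a notation that treats the two polytopes alike.

\subsection{Reflexive polytopes and triangulations}
Let $M$ and $N$ be dual lattices of rank $n+1$, and fix an orientation of $N_\R$, hence of $M_\R$. Let $\Delta\subset M_\R$ be a reflexive polytope, with dual
\[ \Delta^\circ=\{u\in N_\R \mid \inn um\leq1 \text{ for all } m\in\Delta\}. \]
Let $T$ and $T^\circ$ be central unimodular triangulations of $\Delta$ and $\Delta^\circ$. We identify a simplex with its set of vertices, and \emph{the empty set counts as a simplex}.

Put $\bar M=M\oplus\Z$ and $\bar N=N\oplus\Z$. These lattices are dual under the pairing $\inn{(u,a)}{(m,b)}=ab-\inn um$. Writing $\bar m=(m,1)$ and $\bar u=(u,1)$, we have
\[ \inn{\bar u}{\bar m}=1-\inn um. \]
We use the following three facts, together with their mirror images.
\begin{itemize}
\item[(C)] If $\tau\in T^\circ$, then $\tau\cup\{0\}\in T^\circ$.
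\item[(U)] If $\tau\in T^\circ$, then the vectors $\bar u$, $u\in\tau$, are part of a basis of $\bar N$.
\item[(F)] If $\tau\in T^\circ$ and $0\notin\tau$, then
\[ \Delta_\tau=\{m\in\Delta\mid \inn um=1\text{ for all }u\in\tau\} \]
is a non-empty face of $\Delta$, and so it is triangulated by $T$. Here $\Delta_\emptyset=\Delta$.
\end{itemize}
The first two express that $T^\circ$ is central and unimodular. The third holds because $\tau$ lies in a facet of $\Delta^\circ$, and the dual vertex of $\Delta$ belongs to $\Delta_\tau$.

\subsection{Combinatorial mirror pairs}
\begin{defi}
Let
\[ \cD=\{(\tau,\sigma)\in T^\circ\times T\mid \inn um=1\text{ for all }u\in\tau,\ m\in\sigma\}, \]
graded by $\dim(\tau,\sigma)=n+2-|\tau|-|\sigma|$.
\end{defi}
We regard $x=(\tau,\sigma)$ as the disjoint union $\tau\sqcup\sigma$. Every subset of an element of $\cD$ is again in $\cD$.

Let $\cP\subset\cD$ consist of the pairs with $\sigma\neq\emptyset$. For such a pair $0\notin\tau$ and $\sigma\subset\Delta_\tau$. Thus $(\tau,\sigma)\mapsto(\tau\cup\{0\},\sigma)$ identifies $\cP$, ordered by reverse inclusion, with the graded poset called $\cP(T^\circ,T)$ in \cite{MR}. Its elements are the cells of a subdivision of the tropical toric variety of $T^\circ$. The hypersurface $\Xt$, denoted $X_{T^\circ,T}$ in \cite{MR} when convexity is not assumed, consists of the cells with $|\sigma|\geq2$. In the same way, the cells of $\Xm$ are the elements of $\cD$ with $|\tau|\geq2$.

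\subsection{Poset homology}
A \emph{cosheaf} $\mathcal G$ on $\cD$ consists of abelian groups $\mathcal G(x)$ and compatible maps $\mathcal G(x)\to\mathcal G(y)$, $g\mapsto g|_y$, for $x\subset y$. Let $\ori(x)\cong\Z$ be the top exterior power of the free abelian group on $x$. The chain complex of $\mathcal G$ is
\[ C_q(\mathcal G)=\bigoplus_{\dim x=q}\ori(x)\otimes\mathcal G(x),\qquad
\partial(o\otimes g)=\sum_{v}(v\wedge o)\otimes g|_{x\cup\{v\}}, \]
where $v$ runs over the vertices outside $x$ such that $x\cup\{v\}\in\cD$. We write $H_q(\cD;\mathcal G)$ for its homology, and we call $\mathcal G$ \emph{acyclic} if all these groups vanish.

\begin{rem}
On $\cP$ these signs agree with the ones used in \cite{MR}, which come from orienting the cells. Indeed, the ratio of the two systems of signs has product $1$ around every interval of length two. All intervals are Boolean, so this ratio is a local system on the geometric realization of $\cP$. The realization is contractible, since $(\tau,\sigma)\mapsto(\emptyset,\sigma)$ induces a deformation retraction onto $\Delta$. Hence there is exactly one way to identify each $\ori(x)$ with the orientation module of the cell $x$ so that the signs agree and the cell $(\emptyset,\{0\})$ is oriented like $N_\R$.
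\end{rem}

\subsection{Tropical homology}
For $\tau\in T^\circ$, let $\langle\tau\rangle\subset N$ be the subgroup generated by the vertices of $\tau$. By (C) and (U), the group $N_\tau=N/\langle\tau\rangle$ is free. The multitangent cosheaf is
\[ \F_p(\tau,\sigma)=\sum_{\substack{m,m'\in\sigma\\ m\neq m'}}\ext p\bigl((m-m')^\perp/\langle\tau\rangle\bigr)\ \subset\ \ext pN_\tau, \]
with maps induced by the projections $N_\tau\to N_{\tau'}$. The sum is empty unless $(\tau,\sigma)$ is a cell of $\Xt$. Exchanging the two polytopes gives a second cosheaf $\F_p^\circ$ on the same poset $\cD$. By definition,
\begin{align*}
H_q(\Xt;\F_p\otimes A)&=H_q(\cD;\F_p\otimes A),\\
H_q(\Xm;\F_p\otimes A)&=H_q(\cD;\F^\circ_p\otimes A).
\end{align*}

\section{Combinatorial mirror symmetry}\label{sec:mirror}

\subsection{A symmetric cosheaf}
Let the vertices $u$ of $T^\circ$ and $m$ of $T$ act on the exterior algebra of $\bar N$ by wedge product and by contraction:
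\[ c_u(z)=\bar u\wedge z,\qquad c_m(z)=\iota_{\bar m}z. \]
Since $c_uc_m+c_mc_u=1-\inn um$, the operators attached to the vertices of any $x\in\cD$ anticommute. Their product $c_x$ is thus defined up to sign, and $\ker c_x\subset\ker c_y$ whenever $x\subset y$.

\begin{defi}
The cosheaf $\K_r$ on $\cD$ is the quotient
\[ \K_r(x)=\ext r\bar N\big/\bigl(\ker c_x\cap\ext r\bar N\bigr) \]
of the constant cosheaf $\ext r\bar N$. Its mirror $\K^\circ_r$ is the quotient of $\ext r\bar M$ defined in the same way by $c^\circ_u(w)=\iota_{\bar u}w$ and $c^\circ_m(w)=\bar m\wedge w$.
\end{defi}

\begin{lem}\label{lem:star}
The Hodge star induces an isomorphism of cosheaves $\K_r\cong\K^\circ_{n+2-r}$.
\end{lem}

\begin{proof}
Let $\Omega$ be the generator of $\ext{n+2}\bar M$ given by the orientation. The Hodge star is the isomorphism
\[ *\colon\ext r\bar N\to\ext{n+2-r}\bar M,\qquad v_1\wedge\dots\wedge v_r\mapsto\iota_{v_1}\cdots\iota_{v_r}\Omega. \]
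For $v\in\bar N$ and $f\in\bar M$ it satisfies
\begin{equation}\label{eq:star}
*(v\wedge z)=\iota_v(*z),\qquad *(\iota_fz)=f\wedge(*z).
\end{equation}
The first identity is the definition. The second holds for $z=1$, and follows in general from the Leibniz rule by induction on the degree. So $*$ conjugates $c_x$ to $\pm c^\circ_x$, and it maps $\ker c_x$ onto $\ker c_x^\circ$ for every $x$.
\end{proof}

The following comparison is the heart of the paper.

\begin{thm}\label{thm:comparison}
For every commutative ring $A$ and all $p,q$ there is a canonical isomorphism
\[ H_q(\cD;\F_p\otimes A)\cong H_{q+1}(\cD;\K_{p+1}\otimes A). \]
\end{thm}

\subsection{Proof of Theorems \ref{thm:comparison} and \ref{main:1}}
Consider the following two quotients of the cosheaf $(\tau,\sigma)\mapsto\ext pN_\tau$:
\[ \U_p(\tau,\sigma)=\begin{cases}\ext pN_\tau&\text{if }0\notin\tau,\\0&\text{if }0\in\tau,\end{cases}
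\qquad
\V_p(\tau,\sigma)=\begin{cases}\ext pN_\tau&\text{if }\sigma=\emptyset,\\0&\text{if }\sigma\neq\emptyset.\end{cases} \]
Then $\F_p\subset\U_p$, because $\sigma\neq\emptyset$ forces $0\notin\tau$.

Let $e=\bar0=(0,1)\in\bar N$, and let $L_\tau$ be the quotient of $\bar N$ by the vectors $\bar u$, $u\in\tau$. Thus $N_\tau=L_\tau/\Z e$. For $x=(\tau,\sigma)$, the operator $c_x$ kills the ideal generated by these vectors $\bar u$. When $\sigma=\emptyset$ this ideal is its whole kernel, by (U). So $\K_r(\tau,\sigma)$ is a quotient of $\ext rL_\tau$, with equality if $\sigma=\emptyset$.

Wedge product with $e$ therefore defines maps $\ext pN_\tau\to\K_{p+1}(\tau,\sigma)$. They vanish when $0\in\tau$, so they form a morphism of cosheaves $\U_p\to\K_{p+1}$. The projections $L_\tau\to N_\tau$ give a morphism $\K_{p+1}\to\V_{p+1}$.

\begin{prop}\label{prop:exact}
The sequence
\begin{equation}\label{eq:four}
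0\to\F_p\to\U_p\xrightarrow{\ e\wedge\ }\K_{p+1}\to\V_{p+1}\to0
\end{equation}
is exact, and it stays exact after tensoring with $A$.
\end{prop}

\begin{proof}
We show that at each $x=(\tau,\sigma)$ it is an exact sequence of free abelian groups. Such a sequence splits, which gives the second claim.

Suppose first that $\sigma=\emptyset$, so that $\F_p(x)=0$. If $0\in\tau$, then $\U_p(x)=0$ and $L_\tau=N_\tau$, and we are done. If $0\notin\tau$, then $e$ is part of a basis of $L_\tau$ by (C) and (U). In this case \eqref{eq:four} is the standard exact sequence
\[ 0\to\ext p(L_\tau/\Z e)\xrightarrow{\ e\wedge\ }\ext{p+1}L_\tau\to\ext{p+1}(L_\tau/\Z e)\to0. \]

Suppose now that $\sigma=\{m_0,\dots,m_s\}$, so that $\V_{p+1}(x)=0$. Put $f_0=\bar m_0$, and $f_i=\bar m_i-\bar m_0$ for $i\in S=\{1,\dots,s\}$. By (U) there are $e_0,\dots,e_s\in\bar N$ with $\inn{e_i}{f_j}=\delta_{ij}$, and we can take $e_0=e$. Complete them to a basis of $\bar N$ with a basis $e_{s+1},\dots,e_{n+1}$ of the common kernel of the $f_j$. The vectors $\bar u$, $u\in\tau$, lie in this kernel. By (U) we may assume that they are the $e_i$ with $i$ in some set $R\subset\{s+1,\dots,n+1\}$.

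Up to sign, $c_x$ is the product of the contractions with $f_0,\dots,f_s$ and the wedge products with the $e_i$, $i\in R$. It sends the basis monomials $e_I$ with
\[ I\supset S\cup\{0\},\qquad I\cap R=\emptyset \]
to distinct basis monomials, up to sign, and it kills all the others. These $e_I$, with $|I|=p+1$, are therefore a basis of $\K_{p+1}(x)$. A basis of $\U_p(x)$ is given by the $e_J$ with $|J|=p$ and $J\cap(R\cup\{0\})=\emptyset$.

It follows that $e_J\mapsto e_0\wedge e_J$ maps $\U_p(x)$ onto $\K_{p+1}(x)$. Its kernel is spanned by the $e_J$ that omit some index $i\in S$, so it equals
\[ \sum_{i=1}^s\ext p\bigl((m_i-m_0)^\perp/\langle\tau\rangle\bigr)\ \subset\ \F_p(x). \]
The kernel does not depend on which vertex of $\sigma$ was called $m_0$. Hence it contains every summand in the definition of $\F_p(x)$, and it is equal to $\F_p(x)$.
\end{proof}

\begin{prop}\label{prop:acyclic}
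The cosheaves $\U_p\otimes A$ and $\V_p\otimes A$ are acyclic.
\end{prop}

\begin{proof}
A complex is acyclic if it has a finite filtration whose associated graded complex is acyclic.

Filter $C_\bullet(\U_p\otimes A)$ by $|\tau|$. The graded complex has one summand for each $\tau$ with $0\notin\tau$. In this summand $\sigma$ runs over all simplices of $T$ in $\Delta_\tau$, including the empty one. So it is the augmented simplicial cochain complex of $\Delta_\tau$, with constant coefficients $\ext pN_\tau\otimes A$. It is acyclic because $\Delta_\tau$ is a non-empty convex polytope, by (F).

Filter $C_\bullet(\V_p\otimes A)$ by $|\tau\setminus\{0\}|$. By (C), the graded complex is a direct sum of two-term complexes
\[ \ext pN_\tau\otimes A\to\ext pN_{\tau\cup\{0\}}\otimes A,\qquad 0\notin\tau. \]
Each of these maps is the identity, up to sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
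Let $\mathcal I$ be the image of $\U_p\otimes A$ in $\K_{p+1}\otimes A$. It cuts the sequence \eqref{eq:four}, tensored with $A$, into two short exact sequences. By Proposition \ref{prop:acyclic}, their long exact sequences give isomorphisms
\[ H_q(\cD;\F_p\otimes A)\xleftarrow{\ \sim\ }H_{q+1}(\cD;\mathcal I)\xrightarrow{\ \sim\ }H_{q+1}(\cD;\K_{p+1}\otimes A). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:1}]
Apply Theorem \ref{thm:comparison}, then Lemma \ref{lem:star}, then Theorem \ref{thm:comparison} with the polytopes exchanged:
\begin{align*}
H_q(\cD;\F_p\otimes A)&\cong H_{q+1}(\cD;\K_{p+1}\otimes A)\\
&\cong H_{q+1}(\cD;\K^\circ_{n-p+1}\otimes A)\cong H_q(\cD;\F^\circ_{n-p}\otimes A).
\end{align*}
All three maps are natural in $A$, and they involve no choice except the orientation.
\end{proof}

\begin{rem}
One can apply $\operatorname{Hom}(-,A)$ to \eqref{eq:four} instead of $-\otimes A$. The same proof then gives the version of Theorem \ref{main:1} for tropical cohomology, which is announced in \cite{MR2}.
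\end{rem}

\section{Patchworking and divisors}\label{sec:patch}

From now on $n\geq1$ and all linear algebra takes place over $\FF_2$. We put $N_2=N\otimes\FF_2$ and $M_2=M\otimes\FF_2$. The letters $m,m'$ and $u,u'$ denote \emph{non-zero} vertices of $T$ and $T^\circ$ respectively. We write $u\sim m$ when $\inn um=1$ in $\Z$, and we abbreviate an edge $\{m,m'\}$ to $mm'$.

By (F), for each $u$ the vertices $m\sim u$ span a non-empty connected subgraph of $T$. Every edge $mm'$ lies in a facet of $\Delta$, hence in one of these subgraphs. Moreover $T$ is a cone with apex $0$. So a function $z$ on its edges, with values in an $\FF_2$-vector space, sums to zero around every triangle if and only if
\begin{equation}\label{eq:cone}
z_{mm'}=z_{0m}+z_{0m'}\quad\text{for all edges }mm'.
\end{equation}
The same statements hold for $T^\circ$.

\subsection{Combinatorial patchworking}
Let $D=\sum_ma_mD_m$, with $a_m\in\FF_2$, be a toric divisor for the fan over $T$. The corresponding signs are $\varepsilon(0)=1$ and $\varepsilon(m)=a_m$.

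We use the standard cellular model of patchworking \cite{RS,BLR,MR}. The cells of the regular CW-complex $\R X_D$ are the triples $(\tau,\sigma,\xi)$, where $(\tau,\sigma)\in\cP$, $\xi\in N_\tau\otimes\FF_2$, and the function $\varepsilon+\inn\xi\cdot$ is not constant on $\sigma$. This condition does not depend on the lift of $\xi$ to $N_2$. The cell has dimension $\dim(\tau,\sigma)$, and its faces are obtained by enlarging $(\tau,\sigma)$ and projecting $\xi$.

An $n$-cell containing $(\tau,\sigma,\xi)$ is given by a lift of $\xi$ to $N_2$ and one vertex of $\sigma$ of each sign. So an $(n-1)$-cell lies in exactly two $n$-cells. Any two $n$-cells containing a given cell are linked through $(n-1)$-cells: at each step, change one vertex or add one $u\in\tau$ to the lift. Therefore the $n$-cycles of $\R X_D$ over $\FF_2$ are exactly the unions of its connected components.

\subsection{Flat families}
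The $n$-cells lying over the edge $0m$ are indexed by the affine hyperplane
\[ E_m=\{\xi\in N_2\mid\inn\xi m=a_m\}. \]
Those over an edge $mm'$ are indexed by the symmetric difference $E_m\sd E_{m'}$. If $u\sim m$, the projection $\pi_u\colon N_2\to N_2/\langle u\rangle$ restricts to an affine isomorphism from $E_m$ onto $N_2/\langle u\rangle$.

\begin{defi}
A family of subsets $Z_m\subset E_m$ is \emph{flat} if, for each $u$, the set $\pi_u(Z_m)$ is the same for all $m\sim u$.
\end{defi}

Since $\partial\Delta$ is connected, the pairs $(E_m,Z_m)$ of a flat family are all affinely isomorphic. We call $|Z_m|$ the \emph{size} of the family.

\begin{lem}\label{lem:flat}
Restriction to the edges $0m$ is a bijection from the unions of components of $\R X_D$ to the flat families.
\end{lem}

\begin{proof}
An $n$-chain consists of subsets $Z_m\subset E_m$ and $Z_{mm'}\subset E_m\sd E_{m'}$. By \eqref{eq:cone}, its boundary vanishes over the triangles of $T$ if and only if $Z_{mm'}=Z_m\sd Z_{m'}$ for all edges $mm'$. The remaining $(n-1)$-cells lie over the pairs $(u,mm')$. There the boundary vanishes if and only if $Z_{mm'}$ meets every fibre of $\pi_u$ in an even number of points, which now means that $\pi_u(Z_m)=\pi_u(Z_{m'})$. So a cycle restricts to a flat family and is determined by it.

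Conversely, take a flat family and an edge $mm'$, and choose $u\sim m,m'$. The equality $\pi_u(Z_m)=\pi_u(Z_{m'})$ shows that $Z_m$ and $Z_{m'}$ agree on $E_m\cap E_{m'}$. Hence $Z_m\sd Z_{m'}\subset E_m\sd E_{m'}$, and these sets complete the family to a cycle.
\end{proof}

\subsection{The divisor class on the mirror}
The $(n-1)$-cells of $\Xm$ are the pairs $(\tau,\emptyset)$ with $\tau$ a triangle, and the pairs $(uu',m)$. At the latter, $\F^\circ_{n-1}\otimes\FF_2$ equals $\FF_2$. By definition, $D_{|\Xm}$ is the cycle with coefficient $a_m$ at each $(uu',m)$ and coefficient $0$ at the triangles.

\begin{lem}\label{lem:divisor}
The class $[D_{|\Xm}]$ vanishes if and only if there is a flat family of size one.
\end{lem}

\begin{proof}
Identify $\ext{n-1}M_2$ with $\ext2N_2$ by the Hodge star, which again satisfies \eqref{eq:star}. For an edge $\delta$ of $T^\circ$ with direction $v$, the coefficient group $\ext{n-1}v^\perp=\ker\iota_v$ of the $n$-cell $(\delta,\emptyset)$ becomes $v\wedge N_2$. An element $w$ of this group maps to zero at $(\delta,m)$ exactly when $m\wedge w=0$, that is, when $\iota_m(*w)=0$. Otherwise $\iota_m(*w)=v$, because $\inn vm=0$.

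Thus $D_{|\Xm}$ is a boundary if and only if there are $g_{0u}\in u\wedge N_2$ and $g_{uu'}\in(u+u')\wedge N_2$ such that, for all edges $uu'$,
\begin{equation}\label{eq:bound}
g_{uu'}=g_{0u}+g_{0u'},\qquad \iota_mg_{uu'}=a_m(u+u')\ \text{ if }m\sim u,u'.
\end{equation}

Given such elements and $u\sim m$, write $g_{0u}=u\wedge\xi_{u,m}$ with $\xi_{u,m}\in E_m$. This determines $\xi_{u,m}$, and $\pi_u(\xi_{u,m})$ does not depend on $m$. We have
\begin{equation}\label{eq:contract}
\iota_m(u\wedge\xi)=\xi+a_mu\quad\text{for all }\xi\in E_m.
\end{equation}
So \eqref{eq:bound} gives $\xi_{u,m}=\xi_{u',m}$ for every edge $uu'$ with $u,u'\sim m$. These edges form a connected graph, so $\xi_m=\xi_{u,m}$ depends only on $m$. The sets $\{\xi_m\}$ form a flat family.

Conversely, given a flat family $\{\xi_m\}$, put $g_{0u}=u\wedge\xi_m$ for any $m\sim u$, and $g_{uu'}=g_{0u}+g_{0u'}$. Choosing $m\sim u,u'$ shows that $g_{uu'}\in(u+u')\wedge N_2$, and \eqref{eq:bound} follows from \eqref{eq:contract}.
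\end{proof}

\section{Connectedness}\label{sec:conn}

The hypothesis of Theorem \ref{main:2} enters only through the next lemma.

\begin{lem}\label{lem:odd}
Suppose that $H_n(\Xt;\F_k\otimes\FF_2)=0$ for $0<k<n$. Then the size of a flat family is $0$, $2^n$, or odd.
\end{lem}

\begin{proof}
Let $E$ be an affine space of dimension $n$ over $\FF_2$, with direction $V$. In affine coordinates, each function $E\to\FF_2$ is a unique sum of squarefree monomials. The functions of degree at most $j$, modulo those of smaller degree, form the space $\ext jV^*\cong\ext{n-j}V$. This identification commutes with affine isomorphisms. A function has degree $n$ if and only if the sum of its values is $1$.

Take a flat family whose size is neither $0$ nor $2^n$. The indicator functions of the sets $Z_m\subset E_m$ have a common degree $j\geq1$. Put $k=n-j$. Their leading terms are non-zero elements $z_m\in\ext km^\perp$, and $\pi_u(z_m)$ is the same for all $m\sim u$.

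Put $z_{0m}=z_m$ and $z_{mm'}=z_m+z_{m'}$. For an edge $mm'$ choose $u\sim m,m'$, and let $w=u\wedge z_m=u\wedge z_{m'}$. Then $z_m=\iota_mw$ and $z_{m'}=\iota_{m'}w$, so
\[ z_{mm'}=\iota_{m+m'}w\in\ext k(m+m')^\perp. \]
Thus $z$ is a non-zero $n$-chain of $\F_k\otimes\FF_2$. By Proposition \ref{prop:exact}, its boundary can be computed in $\U_k\otimes\FF_2$. The boundary vanishes at the triangles by \eqref{eq:cone}, and at the pairs $(u,mm')$ because $\pi_u(z_{mm'})=0$.

There are no $(n+1)$-chains, so $H_n(\Xt;\F_k\otimes\FF_2)\neq0$. Since $k<n$, the hypothesis forces $k=0$. Hence $j=n$, and $|Z_m|$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:2}]
Under Lemma \ref{lem:flat}, the empty set has size $0$ and $\R X_D$ has size $2^n$. If $[D_{|\Xm}]=0$, Lemma \ref{lem:divisor} gives a union of components of size one, so $\R X_D$ is disconnected.

Conversely, suppose that $\R X_D$ is disconnected, and let $(Z_m)$ be the flat family of one component. Its size is odd by Lemma \ref{lem:odd}. Hence the barycentre $\xi_m=\sum_{\xi\in Z_m}\xi$ lies in $E_m$. The maps $\pi_u$ are linear, so the sets $\{\xi_m\}$ form a flat family. By Lemma \ref{lem:divisor}, $[D_{|\Xm}]=0$.

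Finally, suppose that there are at least three components. By Lemma \ref{lem:odd}, two of them and their disjoint union would all have odd size, which is impossible.
\end{proof}

\end{document}
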